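# THE FOURTH MOMENT THEOREM FROM THE LEIBNIZ RULE

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Nualart and Peccati on normal limits in a fixed Wiener chaos, including the criterion by contractions. A single identity, obtained from Gaussian integration by parts and the Leibniz rule, both bounds the moments and identifies their limits.

**1. Introduction.** Let $F_k=I_n(f_k)$ be multiple Wiener–Itô integrals of the same order $n\ge2$, whose variances tend to 1. Nualart and Peccati (2005) proved the equivalence of three properties: $\mathbb E[F_k^4]$ tends to 3, the contractions $f_k\otimes_p f_k$ tend to zero for $0<p<n$, and $F_k$ is asymptotically $N(0,1)$. We derive the whole equivalence from the calculus of polynomials. The idea is to integrate by parts $n$ times in $\mathbb E[F_k\cdot F_k^m]$. One of the resulting $n$ terms is $m\mathbb E[F_k^{m-1}]$, as for a normal variable. Each of the others pairs $f_k$ with a tensor product $u\otimes v$, and such a pairing is small when the contractions are small, whatever the unit tensors $u$ and $v$. These terms therefore never have to be computed.

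The original proof represents $F_k$ as a time-changed Brownian motion. Later proofs use Malliavin calculus [Nualart and Ortiz-Latorre (2008)], its combination with Stein's method [Nourdin and Peccati (2009)], or asymptotic independence [Nourdin and Rosiński (2014)]. The simplest ones we know are of two kinds. The spectral argument of Azmoodeh, Campese and Poly (2014), which builds on Ledoux (2012), leads very quickly from the fourth moment to normality. It relies on hypercontractivity for the converse and does not treat contractions, for which one returns to the product formula and the computations of Nualart and Peccati. The combinatorial arguments of Nourdin (2011) and Jones [(2026), Appendix B] expand every moment in full, by iterating the product formula or by summing over diagrams, and then sort and estimate the terms. The proof below covers all three conditions and uses no product formula, diagram formula, hypercontractivity or estimate on the variance of $\|DF_k\|^2$.

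The closest earlier argument is that of Nourdin and Nualart [(2010), Sections 3 and 4], to whom the use of $n$-fold integration by parts for this problem is due. They deduce normality from the contraction condition by applying it to $e^{itF_k}$, together with Faà di Bruno's formula and $L^r$ bounds on Malliavin derivatives. The norm $\lambda$ defined below is essentially the tensor eigenvalue in the central limit theorem of De and Servedio (2014), and its relation to contractions is known [see Assaad (2026) and Jones (2026), and Herry, Malicet and Poly (2024) for a related criterion]. Our lower bound on the fourth moment is the permutation argument of Nualart and Peccati, cut down to the part that needs no product formula. What we believe to be new is identity (8), used with $\lambda$ to obtain both the central limit theorem and the moment bounds needed for its converse.

**2. The main result.** Let $X$ be an isonormal Gaussian process on a real separable Hilbert space $H$, and let $H^{\odot n}$ be the space of symmetric tensors in $H^{\otimes n}$. The multiple integral $I_n$ is the linear map on $H^{\odot n}$ such that $\mathbb E[I_n(f)^2]=n!\|f\|^2$ and $I_n(h^{\otimes n})=H_n(X(h))$ for every unit vector $h$, where

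$$H_n(t)=(-1)^ne^{t^2/2}\frac{d^n}{dt^n}e^{-t^2/2}.$$

We write $\|\cdot\|$ for the Hilbert norm of a tensor and $\|\cdot\|_2$ for the norm of $L^2(\Omega)$.

Fix an orthonormal basis $(e_i)$ of $H$, and identify tensors with their coordinates. For $f\in H^{\odot n}$ and $0\le p\le n$, the *contraction* of order $p$ is

$$(f\otimes_pf)(\mathbf s,\mathbf t)=\sum_{\mathbf r}f(\mathbf r,\mathbf s)f(\mathbf r,\mathbf t),$$

where $\mathbf r$ is a $p$-tuple of indices and $\mathbf s,\mathbf t$ are $(n-p)$-tuples. We denote by $\lambda(f)$ the smallest constant such that

$$|\langle f,u\otimes v\rangle|\le\lambda(f)\,\|u\|\,\|v\|\tag{1}$$

for all $1\le p\le n-1$, $u\in H^{\otimes p}$ and $v\in H^{\otimes(n-p)}$. For $n\ge2$ this is a norm, and $\lambda(f)\le\|f\|$.

The equivalence of the first three conditions below is Theorem 1 of Nualart and Peccati (2005).

THEOREM 1. *Fix $n\ge2$, and let $F_k=I_n(f_k)$, where $f_k\in H^{\odot n}$ and $n!\|f_k\|^2\to1$. As $k\to\infty$, each of these statements implies the others:*

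(i) $\mathbb E[F_k^4]\to3$;

(ii) $\|f_k\otimes_pf_k\|\to0$ *for* $p=1,\dots,n-1$;

(iii) $F_k$ *converges in distribution to* $N(0,1)$;

(iv) $\lambda(f_k)\to0$.

REMARK 1. We use two textbook facts about weak convergence [see Billingsley (1995), Section 30 and the corollary to Theorem 25.12].

(M1) If every moment of $Z_k$ tends to the corresponding moment of $N(0,1)$, then $Z_k$ converges in distribution to $N(0,1)$.

(M2) If $Z_k\to Z$ in distribution and $\sup_k\|Z_k^m\|_2<\infty$, then $Z^m$ is integrable and $\mathbb E[Z_k^m]\to\mathbb E[Z^m]$.

The theorem will follow from three estimates for a single integral. We prove them first in finite dimension, where multiple integrals are polynomials.

2.1. *The finite-dimensional case.* Let $H=\mathbb R^N$ and $X(h)=\langle h,x\rangle$, where $x$ has the standard Gaussian density $\gamma$. Write $\nabla^qP$ for the tensor of partial derivatives of order $q$ of $P$. We recall two classical properties of Hermite polynomials, with their proofs.

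First, for $g\in H^{\odot q}$,

$$I_q(g)=(-1)^q\gamma^{-1}\langle g,\nabla^q\gamma\rangle=\langle g,x^{\otimes q}\rangle+\text{terms of lower degree}.\tag{2}$$

Indeed, for $g=h^{\otimes q}$ with $\|h\|=1$ this is the definition of $H_q$, and such tensors span $H^{\odot q}$. Hence $\nabla^qI_q(g)=q!\,g$, and $q$ integrations by parts give, for every polynomial $P$,

$$\mathbb E[I_q(g)P]=\mathbb E\langle g,\nabla^qP\rangle.\tag{3}$$

Second, if $P$ has degree at most $d$, then

$$\mathbb E\|\nabla^pP\|^2\le d^{\,p}\,\mathbb E[P^2].\tag{4}$$

To see this, write $P=\sum_{|\nu|\le d}c_\nu\psi_\nu$ in the orthonormal system $\psi_\nu=\prod_iH_{\nu_i}(x_i)/\sqrt{\nu_i!}$. Since $\partial_i\psi_\nu=\sqrt{\nu_i}\,\psi_{\nu-e_i}$, we have $\mathbb E\|\nabla P\|^2=\sum|\nu|c_\nu^2\le d\,\mathbb E[P^2]$, and (4) follows by iteration.

PROPOSITION 2. *Let $n\ge2$ and $F=I_n(f)$, where $f\in H^{\odot n}$ and $n!\|f\|^2=1$. For $m\ge1$, set $C_m=(4nm)^{nm/2}$. Then*

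$$\|F^m\|_2\le C_m,\tag{5}$$

$$\big|\mathbb E[F^{m+1}]-m\,\mathbb E[F^{m-1}]\big|\le m\,C_m\,\lambda(f),\tag{6}$$

$$\lambda(f)^4\le\sum_{p=1}^{n-1}\|f\otimes_pf\|^2\le\mathbb E[F^4]-3.\tag{7}$$

PROOF. Take integers $0\le a\le m$ and $1\le b\le m$. By (3), $\mathbb E[F^{a+b+1}]=\mathbb E\langle f,\nabla^n(F^{a+b})\rangle$. The first derivative is $\nabla(F^{a+b})=\frac{a+b}{b}F^a\,\nabla(F^b)$, and we compute the other $n-1$ by the Leibniz rule. Since $f$ is symmetric, this gives

$$\mathbb E[F^{a+b+1}]=\frac{a+b}{b}\sum_{p=0}^{n-1}\binom{n-1}{p}\,\mathbb E\big\langle f,\nabla^p(F^a)\otimes\nabla^{n-p}(F^b)\big\rangle.\tag{8}$$

Both $F^a$ and $F^b$ have degree at most $nm$. By (1), the Cauchy–Schwarz inequality and (4), each expectation with $p\ge1$ is bounded in absolute value by

$$\lambda(f)\,(nm)^{n/2}\,\|F^a\|_2\,\|F^b\|_2.\tag{9}$$

For $p=0$ the same bound holds with $\|f\|$ in place of $\lambda(f)$. Note that $\lambda(f)\le\|f\|\le1$.

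*Proof of* (5). Choose $a=m-1$ and $b=m$. Then (8) and (9) yield

$$\|F^m\|_2^2\le2^n(nm)^{n/2}\,\|F^{m-1}\|_2\,\|F^m\|_2.$$

As $F$ is a nonzero polynomial, we may divide by $\|F^m\|_2$, and (5) follows by induction on $m$.

*Proof of* (6). Choose $a=m-1$ and $b=1$. The term $p=0$ contributes $m\,\mathbb E[F^{m-1}]$ to (8), because $\langle f,\nabla^nF\rangle=n!\|f\|^2=1$. By (9) and (5), the other terms contribute at most $m\,C_m\,\lambda(f)$ in absolute value.

*Proof of* (7). For unit tensors $u\in H^{\otimes p}$ and $v\in H^{\otimes(n-p)}$,

$$\langle f,u\otimes v\rangle^2\le\sum_{\mathbf r}\Big(\sum_{\mathbf s}f(\mathbf r,\mathbf s)v(\mathbf s)\Big)^2=\langle f\otimes_pf,v\otimes v\rangle\le\|f\otimes_pf\|,$$

which gives the first inequality.

For the second, let $g$ be the symmetrization of $f\otimes f$. By (2), $F^2=I_{2n}(g)+R$, where $R$ has degree less than $2n$. By (3), $I_{2n}(g)$ is orthogonal to $R$ and to 1. Thus $\mathbb E[R]=1$ and

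$$\mathbb E[F^4]=\mathbb E[R^2]+(2n)!\|g\|^2\ge1+(2n)!\langle f\otimes f,g\rangle=1+\sum_\pi S_\pi,$$

where $\pi$ runs over the permutations of $\{1,\dots,2n\}$ and

$$S_\pi=\sum_{i_1,\dots,i_{2n}}(f\otimes f)(i_1,\dots,i_{2n})\,(f\otimes f)(i_{\pi(1)},\dots,i_{\pi(2n)}).$$

Suppose that exactly $p$ of the numbers $\pi(1),\dots,\pi(n)$ are at most $n$. Grouping the indices according to the two copies of $f$ in which they occur, we find

$$S_\pi=\sum_{\mathbf r,\mathbf r',\mathbf s,\mathbf t}f(\mathbf r,\mathbf s)f(\mathbf r',\mathbf t)\,f(\mathbf r,\mathbf t)f(\mathbf r',\mathbf s)=\|f\otimes_pf\|^2,$$

where $\mathbf r$ and $\mathbf r'$ are $p$-tuples. The $2(n!)^2$ permutations with $p=0$ or $p=n$ contribute $2(n!)^2\|f\|^4=2$, and every other value of $p$ occurs at least once. This proves (7). □

REMARK 2. By (3), multiplication by $F$ acts under the expectation like the operator $\langle f,\nabla^n\rangle$, which sends $F$ to 1. Although this operator has order $n$, inequality (1) says that it obeys the product rule of a first derivative, up to an error of order $\lambda(f)$. This is why $F$ behaves like an element of the first chaos.

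2.2. *Proof of Theorem* 1. Proposition 2 remains true when $H$ has infinite dimension. Indeed, for large $N$ let $f^{(N)}$ be the projection of $f$ on $\operatorname{span}(e_1,\dots,e_N)^{\odot n}$, rescaled to have the same norm as $f$. Then $f^{(N)}\to f$, so $I_n(f^{(N)})\to I_n(f)$ in $L^2(\Omega)$, and all moments converge by (5) and (M2). The norm $\lambda$ and the contractions are continuous by the Cauchy–Schwarz inequality. Hence (5)–(7) pass to the limit.

Dividing $f_k$ by $\sqrt{n!}\,\|f_k\|$, which tends to 1, affects none of the four conditions. We may therefore assume that $n!\|f_k\|^2=1$.

(i) ⇒ (ii) ⇒ (iv). Both implications are contained in (7).

(iv) ⇒ (iii). Set $\mu_0=1$, $\mu_1=0$ and $\mu_{m+1}=m\mu_{m-1}$. These are the moments of $N(0,1)$. Since $\mathbb E[F_k]=0$, (6) and induction give $\mathbb E[F_k^m]\to\mu_m$ for every $m$, and (M1) applies.

(iii) ⇒ (i). Use (5) and (M2) with $m=4$. □

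REMARK 3. The argument does not aim at sharp rates. It bounds the error in each moment by a multiple of $(\mathbb E[F^4]-3)^{1/4}$, whereas Stein's method gives the exponent $1/2$ in total variation [see Nourdin and Peccati (2012), Chapter 5].

**3. Examples and applications.** Condition (iv) can also be checked directly, with no computation of contractions. We illustrate this on two known results.

3.1. *Hermite functionals of a stationary process.* Let $Y_s=X(h_s)$, $s\ge0$, where $s\mapsto h_s$ is a continuous curve of unit vectors with $\langle h_s,h_t\rangle=\rho(s-t)$. The next statement is a continuous-time case of the theorem of Breuer and Major (1983).

PROPOSITION 3. *Let $n\ge2$, assume that $\int_{\mathbb R}|\rho|^n<\infty$, and set $\sigma^2=n!\int_{\mathbb R}\rho^n$. As $T\to\infty$, the variable $T^{-1/2}\int_0^TH_n(Y_s)\,ds$ converges in distribution to $N(0,\sigma^2)$.*

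PROOF. The variable equals $I_n(f_T)$, where $f_T=T^{-1/2}\int_0^Th_s^{\otimes n}\,ds$. Its variance $n!\int_{-T}^T(1-|s|/T)\rho(s)^n\,ds$ tends to $\sigma^2$, so we may assume that $\sigma>0$.

Put $R_p=\int_{-T}^T|\rho|^p$ for $1\le p\le n-1$. If $u\in H^{\otimes p}$ is a unit tensor and $\varphi(s)=\langle h_s^{\otimes p},u\rangle$, then

$$\Big(\int_0^T\varphi^2\Big)^2\le\Big\|\int_0^T\varphi(s)h_s^{\otimes p}\,ds\Big\|^2=\int_0^T\!\!\int_0^T\varphi(s)\varphi(t)\rho(s-t)^p\,ds\,dt\le R_p\int_0^T\varphi^2.$$

Thus $\int_0^T\varphi^2\le R_p$, and the Cauchy–Schwarz inequality gives $\lambda(f_T)^2\le\max_pR_pR_{n-p}/T$. By Hölder's inequality, for every $M>0$,

$$R_p\le2M+(2T)^{1-p/n}\Big(\int_{|s|>M}|\rho|^n\Big)^{p/n},$$

so $R_p=o(T^{1-p/n})$. Hence $\lambda(f_T)\to0$, and Theorem 1 applies to $f_T/\sigma$. □

3.2. *A quadratic functional of fractional Brownian motion.* Let $B$ be a fractional Brownian motion with Hurst parameter $\alpha\in(0,1)$. The process $Y_s=e^{\alpha s}B_{e^{-s}}$ is stationary, and its covariance

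$$\rho(s)=\tfrac12e^{-\alpha|s|}+\tfrac12e^{\alpha|s|}\big(1-(1-e^{-|s|})^{2\alpha}\big)$$

decays exponentially. Proposition 3, with $n=2$ and $T=\log(1/\varepsilon)$, shows that

$$\Big(\log\frac1\varepsilon\Big)^{-1/2}\Big(\int_\varepsilon^1\frac{B_t^2}{t^{2\alpha+1}}\,dt-\log\frac1\varepsilon\Big)$$

converges in distribution to $N(0,2\int_{\mathbb R}\rho^2)$ as $\varepsilon\downarrow0$. For $\alpha>\frac12$, this is Proposition 7 of Nualart and Peccati (2005).
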